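\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the optimal bound for controlled diffusion on $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A toppling move takes mass from one vertex of a graph and shares it equally among the neighbors of that vertex. Florescu, Peres, and R\'acz proved that, starting from a unit mass at the origin of $\Z^d$, the least number of moves that brings a fixed mass $p$ to distance $n$ is $\Theta(n^{d+2})$. We give a self-contained proof that takes about a page, is the same in every dimension, and yields explicit constants. The lower bound comes from following the Dirichlet energy of a truncated odometer, one move at a time.
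\end{abstract}

\section{Introduction} \label{sec:intro}

Place a unit mass at the origin of $\Z^d$ and spread it out by toppling one vertex at a time. How many topplings does it take until half of the mass is at distance $n$? Random walk suggests an answer: the walk needs about $n^2$ steps to travel this far, and one step can be imitated by toppling each of about $n^d$ vertices. The difficulty is to show that no cleverer schedule does substantially better than $n^{d+2}$. Paterson, Peres, Thorup, Winkler, and Zwick~\cite{overhang} showed this for $d=1$ in their work on the maximum overhang problem, and Florescu, Peres, and R\'acz~\cite{FPR} showed it for $d \ge 2$. The purpose of this note is to give a much shorter proof.

\subsection{Setting and main result} \label{sec:setting}

Write $o$ for the origin, $\delta_v$ for the unit mass at $v$, and $B_n := \{x \in \Z^d : \|x\|_1 < n\}$.

\begin{definition}[Toppling moves]
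Let $\mu$ be a mass distribution on $\Z^d$. A \emph{toppling move} chooses a vertex $v$ and an amount $0 < m \le \mu(v)$, removes mass $m$ from $v$, and adds mass $m/(2d)$ to each neighbor of $v$. We write $N_p(\Z^d, B_n, \delta_o)$ for the least number of moves that turns $\delta_o$ into a distribution with mass at least $p$ outside $B_n$.
\end{definition}

We prove the main theorem of~\cite{FPR} in the following explicit form.

\begin{theorem} \label{thm:main}
For all integers $d, n \ge 1$ and all $p \in (0,1)$,
\[
\frac{p^{1+d/2}}{4\, d^{\,d+1}} \, n^{d+2} \;\le\; N_p(\Z^d, B_n, \delta_o) \;\le\; \frac{2^d}{1-p} \, n^{d+2}.
\]
In particular, $N_p(\Z^d, B_n, \delta_o) = \Theta(n^{d+2})$, with constants depending only on $d$ and $p$.
\end{theorem}

The upper bound is the greedy argument of~\cite{FPR}, which we repeat in Section~\ref{sec:ub}. Our contribution is the proof of the lower bound in Section~\ref{sec:lb}.

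\subsection{Relation to earlier work} \label{sec:earlier}

The lower bound in~\cite{FPR}, which is the only earlier proof we know of for $d \ge 2$, compares the second moment of the mass distribution with its energy for the potential kernel, extending the method of~\cite{overhang}. To get the right order, the initial mass is first smoothed. This takes an induction showing that extra topplings never hurt, and the shape theorem of Levine and Peres~\cite{LP} for the divisible sandpile. The energy is then estimated from Green's function asymptotics and a decomposition into dyadic shells, separately for $d=2$ and $d \ge 3$.

We keep two ideas from these papers: playing the second moment against a quadratic quantity, and giving away an initial smoothing for free. However, we work with the \emph{odometer}, which records how much mass each vertex has emitted, and we smooth simply by subtracting a function from the odometer and taking the positive part. The only property we need of the Dirichlet energy of the result is that it is nonnegative, so there is no energy to estimate. None of the steps listed above is then required; what remains is a one-dimensional Gaussian integral.

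The tools themselves are classical. The odometer and the identities~\eqref{eq:odometer} and~\eqref{eq:moment} below appear in~\cite{LP}. Comparing an odometer with a function that levels the initial mass is the idea of the least action principle for sandpiles~\cite{FLP,LMPU}. The one-site energy computation~\eqref{eq:step} is the usual one for Gauss--Seidel iteration, and taking the energy of a positive part is standard for subsolutions of elliptic equations.

\subsection{Notation and preliminaries} \label{sec:notation}

Let $\Delta f(x) := \frac{1}{2d} \sum_{y \sim x} (f(y) - f(x))$ be the discrete Laplacian, so that toppling mass $m$ at $v$ adds $m \Delta \delta_v$ to the mass distribution. Consider $t$ moves started from $\mu_0 = \delta_o$, in which move $i$ topples mass $m_i$ at $v_i$ and produces $\mu_i$. The odometer after $i$ moves is $u_i := \sum_{j \le i} m_j \delta_{v_j}$, and by linearity
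\begin{equation} \label{eq:odometer}
\delta_o + \Delta u_i = \mu_i \ge 0 .
\end{equation}
The average of $\|y\|_2^2$ over the neighbors $y$ of $v$ is $\|v\|_2^2 + 1$. Hence move $i$ raises the second moment $M_2[\mu] := \sum_x \mu(x) \|x\|_2^2$ by exactly $m_i$, and
\begin{equation} \label{eq:moment}
M_2[\mu_t] = \sum_{i=1}^t m_i = \sum_x u_t(x).
\end{equation}

\section{Upper bound on $\Z^d$} \label{sec:ub}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
As long as $B_n$ holds mass more than $1-p$, topple all the mass at a heaviest vertex of $B_n$. Since $|B_n| \le (2n)^d$, each move topples at least $(1-p)/(2n)^d$. No mass ever gets farther than distance $n$ from $o$, so the second moment never exceeds $n^2$. By~\eqref{eq:moment}, the procedure stops after at most $n^2 (2n)^d/(1-p)$ moves.
\end{proof}

\section{Truncation and the lower bound on $\Z^d$} \label{sec:lb}

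By~\eqref{eq:moment}, our task is to bound the sum of the odometer. We split the odometer into the part below a fixed function $g$ and the part above it. Section~\ref{sec:truncation} bounds the part above $g$, Section~\ref{sec:smoothing} chooses $g$, and Section~\ref{sec:conclusion} combines the two.

\subsection{Truncating the odometer} \label{sec:truncation}

Think of $g$ as the odometer of a smoothing that leaves mass at most $K$ at every vertex. The following lemma says that an arbitrary sequence of moves gains at most $2K$ per move on $g$.

\begin{lemma} \label{lem:truncation}
Suppose that $g : \Z^d \to [0,\infty)$ and $K > 0$ satisfy $\delta_o + \Delta g \le K$ everywhere. Then every sequence of $t$ toppling moves started from $\delta_o$ satisfies
\[
\sum_x u_t(x) \le \sum_x g(x) + 2Kt .
\]
\end{lemma}

\begin{proof}
Let $w_i := \max\{u_i - g, 0\}$. These functions have finite support, $w_0 = 0$, and $w_i = w_{i-1} + a_i \delta_{v_i}$ for some $a_i \ge 0$. We follow the Dirichlet energy
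\[
\D(w) := \frac{1}{2d} \sum_{\text{edges } \{x,y\}} \big( w(x) - w(y) \big)^2 .
\]
Fix $i$ and write $v = v_i$. Move $i$ affects only the edges at $v$, so
\begin{equation} \label{eq:step}
\begin{aligned}
\D(w_i) - \D(w_{i-1})
&= \frac{1}{2d} \sum_{y \sim v} \Big[ \big( w_i(v) - w_i(y) \big)^2 - \big( w_i(v) - a_i - w_i(y) \big)^2 \Big] \\
&= -2 a_i \, \Delta w_i(v) - a_i^2 .
\end{aligned}
\end{equation}
If $a_i > 0$, then $w_i(v) > 0$. Thus $w_i = u_i - g$ at $v$, while $w_i \ge u_i - g$ at the neighbors of $v$, and~\eqref{eq:odometer} gives
\[
\Delta w_i(v) \ge \Delta u_i(v) - \Delta g(v) = \mu_i(v) - (\delta_o + \Delta g)(v) \ge -K .
\]
Therefore, whether or not $a_i > 0$,
\[
\D(w_i) - \D(w_{i-1}) \le a_i (2K - a_i) \le 2K (2K - a_i),
\]
where the last inequality is just $(2K - a_i)^2 \ge 0$. Summing over $i$ and using $\D(w_t) \ge 0 = \D(w_0)$, we get $\sum_i (2K - a_i) \ge 0$. Hence $\sum_x w_t(x) = \sum_i a_i \le 2Kt$, and the lemma follows since $u_t \le g + w_t$.
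\end{proof}

\subsection{Smoothing by random walk} \label{sec:smoothing}

We take $g(x)$ to be the expected time that random walk spends at $x$ up to time $s$.

\begin{lemma} \label{lem:heat}
For every $s > 0$ there is a function $g : \Z^d \to [0,\infty)$ with
\[
\sum_x g(x) = s \qquad \text{and} \qquad \delta_o + \Delta g \le \Big( \frac{d}{2s} \Big)^{d/2}.
\]
\end{lemma}

\begin{proof}
Let $\{X_r\}_{r \ge 0}$ be continuous-time simple random walk from $o$ with jump rate $1$, let $h_r(x) := \p(X_r = x)$, and set $g := \int_0^s h_r \, dr$. Then $\sum_x g(x) = s$, and integrating $\partial_r h_r = \Delta h_r$ gives $\delta_o + \Delta g = h_s$.

It remains to check the standard bound on $h_s$. The $d$ coordinates of $X_s$ are independent, each with characteristic function $e^{-(s/d)(1 - \cos\theta)}$. By Fourier inversion and the inequality $1 - \cos\theta \ge 2\theta^2/\pi^2$ on $[-\pi,\pi]$, a coordinate takes any given value with probability at most
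\[
\frac{1}{2\pi} \int_{-\infty}^{\infty} e^{-2s\theta^2/(\pi^2 d)} \, d\theta = \sqrt{\frac{\pi d}{8s}} \le \sqrt{\frac{d}{2s}} . \qedhere
\]
\end{proof}

\subsection{A lower bound on $\Z^d$} \label{sec:conclusion}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Suppose that $t$ moves bring mass at least $p$ outside $B_n$, and let $s := pn^2/(2d)$. Every $x \notin B_n$ has $\|x\|_2^2 \ge \|x\|_1^2/d \ge n^2/d$, so $M_2[\mu_t] \ge 2s$. By~\eqref{eq:moment} and Lemmas~\ref{lem:truncation} and~\ref{lem:heat},
\[
2s \le M_2[\mu_t] = \sum_x u_t(x) \le s + 2t \Big( \frac{d}{2s} \Big)^{d/2}.
\]
Rearranging,
\[
t \ge \frac{s}{2} \Big( \frac{2s}{d} \Big)^{d/2} = \frac{p^{1+d/2}}{4\, d^{\,d+1}} \, n^{d+2}. \qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. Note that the lower bound allows partial topplings and topplings outside $B_n$, with no need for a preliminary reduction.

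\begin{remark} \label{rem:greedy}
Lemma~\ref{lem:truncation} and its proof hold on every regular graph, with the degree in place of $2d$. As a consequence, $t$ greedy moves, each toppling all the mass at a heaviest vertex of the graph, topple in total at least one third as much mass as any $t$ moves can. Indeed, let $S$ be the greedy total, let $K$ be the least amount toppled in one greedy move, and let $g$ be the greedy odometer just before that move. Then $\delta_o + \Delta g \le K$, $\sum_x g(x) \le S$, and $Kt \le S$, so the lemma bounds the total of any $t$ moves by $3S$.
\end{remark}

\section{Open problems} \label{sec:open}

\begin{itemize}
\item \textbf{The leading constant.} For fixed $d$ and $p$, does $n^{-(d+2)} N_p(\Z^d, B_n, \delta_o)$ converge as $n \to \infty$?

\item \textbf{Greedy moves on other graphs.} The authors of~\cite{FPR} ask when the greedy algorithm is close to optimal. Remark~\ref{rem:greedy} answers this on regular graphs when the objective is the total mass toppled. Can a similar argument handle their objective, the mass brought outside a given set?
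\end{itemize}

\begin{thebibliography}{9}

\bibitem{FLP}
A.~Fey, L.~Levine, and Y.~Peres.
\newblock Growth rates and explosions in sandpiles.
\newblock {\em Journal of Statistical Physics}, 138:143--159, 2010.

\bibitem{FPR}
L.~Florescu, Y.~Peres, and M.~Z. R\'acz.
\newblock Optimal control for diffusions on graphs.
\newblock {\em SIAM Journal on Discrete Mathematics}, 32(4):2941--2972, 2018. arXiv:1703.09892.

\bibitem{LMPU}
L.~Levine, M.~Murugan, Y.~Peres, and B.~E. Ugurcan.
\newblock The divisible sandpile at critical density.
\newblock {\em Annales Henri Poincar\'e}, 17:1677--1711, 2016.

\bibitem{LP}
L.~Levine and Y.~Peres.
\newblock Strong spherical asymptotics for rotor-router aggregation and the divisible sandpile.
\newblock {\em Potential Analysis}, 30:1--27, 2009.

\bibitem{overhang}
M.~Paterson, Y.~Peres, M.~Thorup, P.~Winkler, and U.~Zwick.
\newblock Maximum overhang.
\newblock {\em American Mathematical Monthly}, 116(9):763--787, 2009.

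\end{thebibliography}

\end{document}
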